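# Deciding Entailments in Separation Logic with Inductive Definitions and Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entailment between symbolic heaps with user-defined inductive predicates is 2EXPTIME-complete for the established, restricted and safe classes unified by Echenim, Iosif and Peltier. These classes describe shapes only, and the problem is known to become undecidable when rules may compare values by an order. We show that this undecidability comes from the ambiguity of the right-hand side. We allow arbitrary order constraints on data in the rules of both sides, and prove that entailment is EXPTIME-complete when every model of the left-hand side matches the right-hand side in at most $k$ ways, with $k$ given in unary. It is in polynomial time when $k$ and the width of the problem are bounded, and undecidable when the number of matches may grow linearly with the heap. Decidability extends to a class containing all safe problems, and to specifications of the sizes, multisets and sequences of stored values. For unambiguous problems, it also extends to balance conditions such as those of red-black trees.

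## 1 Introduction

Separation Logic (SL) [20] specifies memory with points-to atoms, each describing one cell, and a separating conjunction, which joins disjoint heaps. Unbounded structures are described by predicates that the user defines by inductive rules. Checking a program against such specifications produces *entailments* $\phi\models\psi$ between formulæ containing these predicates.

Entailment is undecidable in general. Iosif, Rogalewicz and Simacek [15] proved it decidable for *progressing*, *connected* and *established* rules, and this class is 2EXPTIME-complete [4, 17]. Echenim, Iosif and Peltier replaced establishment by a restriction on disequations [5]. In [6] they showed that connectivity and this restriction are needed on the right-hand side only, and called the resulting problems *safe*. They concluded that little room remains as far as shapes are concerned. Among the directions they left open are data from infinite domains and rules that relate several structures.

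Data matter because verification conditions are seldom about shape alone: a search tree is ordered, is balanced, and stores a given multiset of keys. Decision procedures with data exist for fixed predicates [19] and for restricted forms of rules [16]. For general rules there are incomplete provers [3] and a proof procedure that need not terminate [8]. The obstacle was identified by Echenim and Peltier [9]: for progressing, connected and established rules, the order on the natural numbers already makes entailment undecidable.

In this paper, we recover decidability without restricting the order constraints. We bound instead the number of *parses* of a heap, that is, the number of ways in which it matches the right-hand side. The usual definitions of sorted lists, search trees, priority heaps and their doubly-linked variants admit at most one parse, because the heap determines which rule applies to each cell. The two sides may traverse the heap in unrelated ways. We prove the following results.

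1. With at most $k$ parses, entailment with ordered data is EXPTIME-complete, and polynomial for bounded width and $k$ (Theorem 12). This is one exponential below the data-free classes above. Polynomial algorithms were known for much narrower forms of rules [10, 16].
2. Entailment remains decidable under a weaker hypothesis, *finite overlap*, which every safe problem satisfies (Theorem 14).
3. With boundedly many parses, one may add constraints on the lengths, sets, multisets and sequences of stored values, also across several structures (Theorem 16).
4. With at most one parse, one may instead add balance conditions, together with equations on sizes and multisets (Theorem 19).
5. The problem is undecidable with linearly many parses. It is also undecidable with a single parse if either connectivity or the establishment/restrictedness condition is dropped (Theorem 4).

To our knowledge, these are the first decidability results for general user-defined predicates with ordered data.

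Several ideas are borrowed. Deciding inclusion by counting runs goes back to Stearns and Hunt [22] and, for trees, to Seidl [21]. Bojańczyk, Fijalkow, Klin and Moerman [1] did this for register automata on words with ordered data. We need a version for trees that stays within exponential time and also describes all counterexamples. We obtain it by integrating over the data with respect to the Euler characteristic, using the semisimplicity theorem of Harman and Snowden [13, 14]. Our summaries of partial parses are related to the abstractions of [5, 17]. The use of Parikh's theorem for sequences follows Engelfriet and Maneth [11]. Balanced trees were treated outside SL by Habermehl, Iosif and Vojnar [12].

## 2 Definitions

There are two sorts: *locations*, taken from a countably infinite set, and *data*, taken from $\mathbb Q$. A problem comes with a finite set $W$ of *constants* of either sort, including a location constant $\mathsf{nil}$. Constants play the role of the free variables of the problem. They may occur in rules, and distinct constants may have the same value. A *term* is a variable or a constant. The *atoms* are

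$$x\approx y,\qquad x\not\approx y,\qquad d<e,\qquad d\le e,\qquad x\mapsto(t_1,\dots,t_\kappa),\qquad P(t_1,\dots,t_n),$$

where $x,y$ are location terms and $d,e$ are data terms. Every record field and every parameter has a fixed sort. The first four kinds of atoms are *pure*. We write $d=e$ for $d\le e * e\le d$. A rule containing $d\ne e$ stands for two rules, one with $d<e$ and one with $e<d$.

A *symbolic heap* is a possibly empty separating conjunction of atoms. A *rule* has the form $P(x_1,\dots,x_n)\Leftarrow\pi$, where the $x_i$ are distinct variables and $\pi$ is a symbolic heap. The other variables of $\pi$ are *existential*.

A *structure* $(\mathfrak s,\mathfrak h)$ consists of an interpretation $\mathfrak s$ of $W$ and a finite partial map $\mathfrak h$ from locations other than $\mathfrak s(\mathsf{nil})$ to records. The locations in the domain of $\mathfrak h$ are its *cells*.

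An *unfolding tree* of a symbolic heap $\pi$ is a finite tree with root labelled $\pi$. Each node has one child for each of its predicate atoms, labelled by a rule for that predicate. A *valuation* gives values to the terms of each node so that constants agree with $\mathfrak s$, parameters equal the corresponding arguments at the parent, and all pure atoms hold. It *generates* $(\mathfrak s,\mathfrak h)$ if the points-to atoms of the tree receive pairwise distinct addresses and together form $\mathfrak h$. The *models* of $\pi$ are the structures generated in this way. This is the usual least fixed point semantics.

An *entailment problem* $\mathfrak P$ consists of a finite set of rules, a symbolic heap $\phi$, and a disjunction $\psi=\bigvee_j\psi_j$ of symbolic heaps, whose variables are existential. It is *valid* if every model of $\phi$ is a model of some $\psi_j$. The rules reachable from $\phi$ are the *left* rules, and those reachable from $\psi$ are the *right* rules. The *size* $|\mathfrak P|$ is the total number of symbols. The *width* $w$ is the maximum of $|W|$ and the sizes of $\phi$, of each $\psi_j$ and of each rule.

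We assume that $\phi$ contains no variables, since they can be turned into constants. We also assume that $\psi$ contains no points-to atoms, since each can be wrapped in a predicate with one rule.

**Definition 1.** A *parse* of a structure consists of an index $j$, an unfolding tree of $\psi_j$, and the bijection from its points-to atoms to the cells that is induced by some generating valuation. The problem is *$k$-ambiguous* if every model of $\phi$ has at most $k$ parses. It is *unambiguous* if this holds for $k=1$, and *boundedly ambiguous* if it holds for some $k$.

The valuation is not part of a parse. Thus an existential variable with many possible values causes no ambiguity by itself.

**Example 2.** The following rules describe a sorted doubly-linked list from its two ends.

$$\begin{aligned}
\mathit{up}(x,v,z,d)&\Leftarrow x\mapsto(\mathsf{nil},v,d)*x\approx z\\
\mathit{up}(x,v,z,d)&\Leftarrow x\mapsto(y,v,d)*d\le e*\mathit{up}(y,x,z,e)\\
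\mathit{down}(z,v,x,d)&\Leftarrow z\mapsto(v,\mathsf{nil},d)*z\approx x\\
\mathit{down}(z,v,x,d)&\Leftarrow z\mapsto(v,y,d)*e\le d*\mathit{down}(y,z,x,e)
\end{aligned}$$

For constants $a,b,c$, the entailment $\mathit{up}(a,\mathsf{nil},b,c)\models\exists e.\,\mathit{down}(b,\mathsf{nil},a,e)$ is valid and unambiguous.

So is the entailment stating that every nonempty list consists, for some $m$, of values greater than $m$, then $m$, then values at least $m$. Here the parse depends on the data of the whole list.

We use three classical facts. Monadic second-order logic (MSO) defines exactly the regular sets of finite trees (Thatcher and Wright). The vectors of letter counts of a regular set of trees form a semilinear set (Parikh). The semilinear sets are exactly the Presburger-definable ones (Ginsburg and Spanier). All three are effective.

## 3 Decidable and Undecidable Entailment Problems

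A rule $P(x_1,\dots,x_n)\Leftarrow\pi$ is *progressing* if $\pi$ has exactly one points-to atom, and its address is $x_1$. It is *connected* if, in addition, the first argument of each predicate atom of $\pi$ is a constant or a field of that points-to atom. It is *established* if, in every unfolding tree of $\pi$, each existential location variable of the rule is linked to the address of a points-to atom by equations and parameter passing.

**Definition 3.** A problem is *admissible* if its right rules are progressing and connected, and at least one of the following holds:

- **(E)** the left rules are established;
- **(R)** every atom $x\not\approx y$ in $\psi$ or in a right rule has a constant on one side.

There is no condition on data atoms, and the left rules need not be progressing or connected.

The safe problems of [6] translate into admissible problems without data. One puts $\psi$ in disjunctive form and specializes each predicate on the parameters that are always bound to free variables. The convention of [6] that variables are not null is expressed by atoms $x\not\approx\mathsf{nil}$. Table 1 summarizes the results.

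**Table 1.** Decidability and complexity of entailment. The first row also requires progressing left rules.

| Reference | Data | Right connected | (E) or (R) | Parses | Complexity |
|---|---|---|---|---|---|
| [6] | none | yes | (R) | any number | 2EXPTIME-complete |
| Theorem 4(1) | order | yes | yes | linearly many | undecidable |
| Theorem 4(2) | none | yes | no | $\le1$ | undecidable |
| Theorem 4(3) | none | no | yes | $\le1$ | undecidable |
| Theorem 12 | order | yes | yes | $\le k$ | EXPTIME-complete |
| Theorem 14 | order | yes | yes | finite overlap | decidable |
| Theorem 16 | order, contents | yes | yes | bounded | decidable |
| Theorem 19 | order, balance | yes | yes | $\le1$ | decidable |

We begin with the negative results. They sharpen theorems of [9], [7] and [6], respectively, by controlling ambiguity. The first uses a standard style of encoding for register automata [18].

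**Theorem 4.** *Validity is undecidable for each of the following classes:*

1. *progressing, connected and established problems in which every model of $\phi$ with $n$ cells has at most $n$ parses;*
2. *unambiguous problems without data whose right rules are progressing and connected;*
3. *unambiguous problems without data that satisfy (E) and (R) and whose right rules are progressing.*

*Proof.* Let $(u_i,v_i)_i$ be an instance of Post's correspondence problem, with nonempty words over $\{0,1\}$. Finite alphabets are represented by location constants that $\phi$ declares pairwise distinct.

(1) A cell holds a successor, a tag in $\{U,V\}\times\{0,1\}$ and a value. The formula $\phi$ describes the $\mathsf{nil}$-terminated lists from $a$ whose tags spell $u_{i_1}$ on side $U$, then $v_{i_1}$ on side $V$, then $u_{i_2}$, and so on up to some $v_{i_n}$. The values on each side must increase strictly. The rules simulate a finite automaton and keep the last value of each side in a parameter.

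Let $\psi=\exists e.\,P_\emptyset(a,e)$. For all sets $S$ of tags, tags $t$ and ${\bowtie}\in\{<,=,>\}$, take the rule

$$P_S(x,e)\Leftarrow x\mapsto(y,t,d)*d\bowtie e*P_{S'}(y,e),$$

where $S'=S\cup\{t\}$ if $\bowtie$ is equality, and $S'=S$ otherwise. Add $P_S(x,e)\Leftarrow x\mapsto(\mathsf{nil},t,d)*d\bowtie e$ whenever $S'$ contains exactly one of $(U,c)$ and $(V,c)$ for some $c$.

A parse is determined by $e$, which must be a stored value. This gives the bound on the number of parses. A model has no parse exactly when both sides carry the same set of pairs (value, letter). Since values increase, such a model exists if and only if the instance has a solution.

(2) A cell holds a successor, a letter and a third location. The left rules build two $\mathsf{nil}$-terminated lists from $a$ and $b$ simultaneously. They spell $u_{i_1}\cdots u_{i_n}\#\#$ and $v_{i_1}\cdots v_{i_n}\#\#$, with $n\ge1$. The third fields are unconstrained existential variables.

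Let $L(x)$ describe all nonempty $\mathsf{nil}$-terminated lists. For $s\in\{\varepsilon,0,1,\#\}$ and a letter $c$, put $s\cdot c=c$ if $s=\varepsilon$, and $s\cdot c=\varepsilon$ if $s=c\neq\#$. Take $\psi=G_\varepsilon(a,b)\vee(H(a,b)*L(b))$, with the rules

$$\begin{aligned}
G_s(x,y)&\Leftarrow x\mapsto(z,c,y)*G_{s\cdot c}(y,z)&&\text{if } s\cdot c\text{ is defined},\\
G_s(x,y)&\Leftarrow x\mapsto(z,c,y)*H(y,z)*L(z)&&\text{if } s\cdot c\text{ is defined},\\
G_s(x,y)&\Leftarrow x\mapsto(z,c,y)*L(y)*L(z)&&\text{if } s\notin\{\varepsilon,c\},\\
H(x,y)&\Leftarrow x\mapsto(z,t,o)*o\not\approx y*L(z).
\end{aligned}$$

These rules read the two lists alternately, and every step is forced by the heap. They accept at the first cell whose third field is not the next cell to be read, or at the first mismatch of letters. They never read beyond the first $\#$ of a list, so every cell read has a successor.

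Thus there is at most one parse. There is none exactly when the two words are equal and all the third fields read are as expected. Such a model exists if and only if the instance has a solution.

(3) In (2), delete the third field, the predicate $H$, and the rules and disjunct that use $H$. ∎

## 4 Reducing Entailments to Counting Problems

We encode the models of $\phi$ as trees carrying rationals, and their parses as annotations of these trees. If there are at most $k$ parses and $p>k$ is prime, a countermodel is a model whose number of parses is $0$ modulo $p$. We first show how to analyse such congruences.

### 4.1 Order Automata

A *space* is a finite disjoint union of sets $\mathbb Q^n$, called its *components*. Spaces are closed under products and disjoint unions. The increasing bijections of $\mathbb Q$, called *automorphisms*, act coordinatewise on each component. An orbit of $\mathbb Q^n$ is determined by the order type of a tuple, so there are at most $n^n$ orbits. Invariant functions, and maps that commute with automorphisms, can therefore be given by finite tables.

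An *alphabet* is a finite set of letters $a$, each with a rank $r_a$ and a dimension $n_a$. A *shape* $\tau$ is a finite tree over the alphabet. A *filling* of $\tau$ gives each node labelled $a$ a tuple in $\mathbb Q^{n_a}$. The fillings of $\tau$ form a space $D_\tau$.

**Definition 5.** An *order automaton* consists of a space $Z$ of states, an invariant set of accepting states, and maps $\delta_a:Z^{r_a}\times\mathbb Q^{n_a}\to Z$ that commute with automorphisms. It reads a pair $(\tau,u)$, with $u\in D_\tau$, bottom-up.

Order automata are deterministic and hence closed under Boolean operations. They include finite tree automata.

An alphabet $\Sigma'$ *annotates* $\Sigma$ if it comes with a map to $\Sigma$ that preserves ranks and dimensions. For an order automaton $\mathcal A$ over $\Sigma'$, let $N_{\mathcal A}(\tau,u)$ be the number of shapes $\tau'$ mapped to $\tau$ such that $\mathcal A$ accepts $(\tau',u)$.

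Fix a prime $p$. We recall integration with respect to the Euler characteristic. For a finite $S\subset\mathbb Q$, an *$S$-orbit* is an orbit under the automorphisms that fix $S$ pointwise. Its *dimension* is the number of distinct coordinates outside $S$ of any of its points. If $f:X\to\mathbb F_p$ is constant on the $S$-orbits $O$ of a space $X$, put

$$\int f=\sum_O(-1)^{\dim O}f(O).$$

An $S$-orbit of $X\times Y$ is given by an $S$-orbit of $X$, with representative $x$, and an orbit of $Y$ over $S$ and the coordinates of $x$. The dimensions add up. Hence an integral over a product equals the iterated integral, in either order.

On $\mathbb Q$, adding a point to $S$ replaces one interval by two intervals and a point, which leaves the sum unchanged. By iteration, the integral never depends on $S$. It is invariant under automorphisms, and it is the ordinary sum when $f$ vanishes outside a finite set.

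A *kernel* from $Y$ to $X$ is an invariant function $K:X\times Y\to\mathbb F_p$. These form a finite-dimensional vector space $\mathrm{Hom}(Y,X)$. Define

$$(KG)(x,z)=\int K(x,y)G(y,z)\,dy,\qquad (K\otimes K')((x,x'),(y,y'))=K(x,y)K'(x',y').$$

By the properties above, composition is associative, the indicator $\mathrm{id}$ of the diagonal is its unit, and $(K\otimes K')(G\otimes G')=KG\otimes K'G'$.

The next lemma expresses the semisimplicity of the Delannoy category, due to Harman and Snowden [13, 14]. We include a proof along their lines.

**Lemma 6.** *For every $K\in\mathrm{Hom}(Y,X)$ there is $G\in\mathrm{Hom}(X,Y)$ such that $KGK=K$.*

*Proof.* Let $V=X\uplus Y$ and $E=\mathrm{Hom}(V,V)$. For $A\in E$, put $\operatorname{tr}A=\int A(x,x)\,dx$. Then

$$\operatorname{tr}A^p=\int_{V^p}A(x_1,x_2)A(x_2,x_3)\cdots A(x_p,x_1).$$

The cyclic shift permutes the orbits of $V^p$, preserving their dimension and the integrand. Orbits that it does not fix come in groups of $p$, which contribute $0$.

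If the orbit of $(x_1,\dots,x_p)$ is fixed, some automorphism sends this tuple to $(x_2,\dots,x_p,x_1)$. It permutes the finitely many rationals in the tuple, and being increasing it fixes them all. Hence $x_1=\dots=x_p$. Therefore $\operatorname{tr}A^p=\int A(x,x)^p\,dx=\operatorname{tr}A$. By iteration, nilpotent elements have trace $0$.

Let $A$ lie in the Jacobson radical of the finite-dimensional algebra $E$. For an orbit $O$ of $V\times V$, let $B$ be the indicator of its transpose. Then $AB$ is nilpotent, so $0=\operatorname{tr}(AB)=(-1)^{\dim O}A(O)$. Thus $A=0$.

By Wedderburn's theorem, $E$ is a product of matrix algebras over division rings. In such an algebra every element $K$ satisfies $KG'K=K$ for some $G'$. Extend the given $K$ by zero to an element of $E$, and let $G$ be the restriction of $G'$ to $Y\times X$. ∎

The dimension of $D_\tau$ grows with $\tau$. Lemma 6 lets us replace $D_\tau$ by one fixed space.

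**Theorem 7.** *Let $\Sigma'$ annotate $\Sigma$, let $\mathcal A$ and $\mathcal B$ be order automata over $\Sigma'$ and $\Sigma$, and let $j\in\mathbb F_p$. The set*

$$L=\{\tau\mid \text{for some }u,\ \mathcal B\text{ accepts }(\tau,u)\text{ and }N_{\mathcal A}(\tau,u)\equiv j \pmod p\}$$

*is effectively regular. Its emptiness is decidable in time $c^{\mathrm{poly}(m,p)}$, where $c\ge2$ bounds the numbers of letters and of components, and $m$ bounds all ranks and dimensions.*

*Proof.* A *weighted automaton* consists of a space $X$, kernels $\Delta_a\in\mathrm{Hom}(X^{r_a}\times\mathbb Q^{n_a},X)$, and a kernel $\omega\in\mathrm{Hom}(X,\mathbb Q^0)$. We require each $\Delta_a(\cdot,y)$ to vanish outside a finite set. For $\tau=a(\tau_1,\dots,\tau_r)$, define

$$K_\tau=\Delta_a(K_{\tau_1}\otimes\dots\otimes K_{\tau_r}\otimes\mathrm{id})\in\mathrm{Hom}(D_\tau,X).$$

The automaton computes the function $(\tau,u)\mapsto(\omega K_\tau)(u)$. All integrals in this definition are finite sums, so this is the usual sum over runs. The functions computed include the constants. They are closed under linear combinations, by disjoint union of automata, and under products, by Cartesian product.

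The function $N_{\mathcal A}\bmod p$ is computed on the state space of $\mathcal A$. The weight $\Delta_a(z,y)$ is the number of letters $a'$ above $a$ with $\delta_{a'}(y)=z$, and $\omega$ is the indicator of the accepting states. The indicator $[\mathcal B]$ of acceptance by $\mathcal B$ is computed likewise. So some weighted automaton computes

$$[\mathcal B]\cdot\bigl(1-(N_{\mathcal A}-j)^{p-1}\bigr),$$

and its space $X$ has $c^{O(p)}$ components of dimension at most $pm$. By Fermat's little theorem, $\tau\in L$ if and only if $\omega K_\tau\neq0$.

Let $E=\mathrm{Hom}(X,X)$, and consider the subspace

$$J_\tau=\{K_\tau G\mid G\in\mathrm{Hom}(X,D_\tau)\}\subseteq E.$$

By Lemma 6, $K_\tau=AK_\tau$ for some $A\in J_\tau$. Hence $\omega K_\tau=0$ if and only if $\omega J_\tau=0$.

For subspaces $J_1,\dots,J_r$ of $E$, let $\Phi_a(J_1,\dots,J_r)$ be the span of the kernels

$$\Delta_a(A_1\otimes\dots\otimes A_r\otimes\mathrm{id})H,\qquad A_i\in J_i,\quad H\in\mathrm{Hom}(X,X^r\times\mathbb Q^{n_a}).$$

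We claim that, for $\tau=a(\tau_1,\dots,\tau_r)$,

$$J_\tau=\Phi_a(J_{\tau_1},\dots,J_{\tau_r}).\tag{1}$$

If $A_i=K_{\tau_i}G_i$, the generator displayed above equals $K_\tau(G_1\otimes\dots\otimes G_r\otimes\mathrm{id})H$, which lies in $J_\tau$. Conversely, choose $A_i\in J_{\tau_i}$ with $K_{\tau_i}=A_iK_{\tau_i}$. Then $K_\tau G$ is the generator given by these $A_i$ and $H=(K_{\tau_1}\otimes\dots\otimes K_{\tau_r}\otimes\mathrm{id})G$. This proves (1).

The set $E$ is finite. By (1), its subspaces are the states of a finite tree automaton for $L$, with transitions $\Phi_a$, where $J$ is accepting if $\omega J\neq0$.

For emptiness we do not build this automaton. By (1) and multilinearity, $J^*=\sum_\tau J_\tau$ is the least subspace $J$ such that $\Phi_a(J,\dots,J)\subseteq J$ for all $a$. Moreover, $L=\emptyset$ if and only if $\omega J^*=0$.

We compute $J^*$ in at most $\dim E+1$ rounds of Gaussian elimination, letting the $A_i$ and $H$ range over bases. Every space involved is a product of $O(m)$ factors $X$ or $\mathbb Q^{n_a}$, so it has $c^{\mathrm{poly}(m,p)}$ orbits. Compositions are computed by enumerating orbits. The time bound follows. ∎

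Taking $\Sigma'=\Sigma$, an automaton $\mathcal A$ that accepts everything, $p=2$ and $j=1$, we obtain the same conclusions for the set of shapes that have a filling accepted by $\mathcal B$.

### 4.2 Transforming the Antecedent

Fix an admissible problem $\mathfrak P$. The *terms of* a rule, or of $\phi$, are its variables and all the constants. A letter of $\Sigma$ is $\phi$ or a left rule, together with an equivalence relation on its location terms that satisfies its equations and disequations. Its rank is its number of predicate atoms, and it has one coordinate for each data term.

**Definition 8.** A *frame* is a shape over $\Sigma$ that is an unfolding tree of $\phi$ and satisfies (F1) and (F2) below.

- **(F1)** At every non-root node, two parameters or constants are equivalent if and only if the corresponding terms are equivalent at the parent.

Given (F1), assign locations to equivalence classes from the root downwards. A class at a non-root node that contains a parameter or a constant inherits its location from the parent. Every other class gets a fresh location.

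- **(F2)** The points-to atoms of the tree get pairwise distinct addresses, all different from the location of $\mathsf{nil}$.

A filling is *consistent* if it satisfies the data atoms, and parameters and constants agree with the parent at every non-root node.

A frame $\tau$ and a consistent filling $u$ define a valuation, which generates a model $M(\tau,u)$ of $\phi$. Let $B_t$ be the set of locations named at node $t$, and let $\partial_t\subseteq B_t$ be the set of inherited ones. By construction, a location named both inside and outside the subtree of $t$ lies in $\partial_t$.

The frames with consistent fillings are recognized by an order automaton $\mathcal B$. Its state at $t$ records the predicate, the equivalence on location parameters and constants, the values of the data parameters and constants, and which locations of $\partial_t$ are allocated in the subtree.

The following lemma adapts the location-renaming argument of [5, 6].

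**Lemma 9.** *$\mathfrak P$ is valid if and only if every $M(\tau,u)$ has a parse.*

*Proof.* Necessity is clear. Conversely, let $(\mathfrak s,\mathfrak h)$ be generated by a valuation $\nu$ of an unfolding tree of $\phi$. Label each node with the equalities that $\nu$ induces on its location terms, and let $u$ be the data part of $\nu$. The resulting shape $\tau$ satisfies (F1).

All terms that name a location $\ell$ of $\tau$ have the same value under $\nu$, which we call $\gamma(\ell)$. Distinct points-to atoms have distinct non-null addresses under $\nu$. Hence (F2) holds, $\gamma$ is injective on cells, and $\gamma$ maps $M(\tau,u)$ onto $(\mathfrak s,\mathfrak h)$.

Every location constant $c$ is a term of every node. Therefore the location of $c$ is the only one mapped to $\mathfrak s(c)$. Under (E), each location of $\tau$ is a cell or the location of a constant, so $\gamma$ is injective.

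Let $\nu'$ be a valuation witnessing a parse of $M(\tau,u)$. Extend $\gamma$ to the other locations used by $\nu'$, sending them injectively to fresh locations. Applying $\gamma$ to $\nu'$ preserves equations, data atoms and distinctness of addresses. It preserves disequations under (E) by injectivity, and under (R) by the property of constants. The resulting valuation generates $(\mathfrak s,\mathfrak h)$. ∎

This transfer leaves the unfolding trees and the data values of both sides unchanged. We use this fact in Section 5.

### 4.3 Transforming the Consequent

A *labelling* of a frame chooses an index $j$, written at every node. It also gives each cell a right rule and a set of predicate atoms of $\psi_j$, called its *marks*. These are written at the node that holds the points-to atom of the cell. Labellings are thus shapes over an alphabet $\Sigma'$ that annotates $\Sigma$.

A predicate atom of $\psi_j$ *targets* the cells marked with it. Consider an atom $P(y,\dots)$ in the rule of a cell $\ell$. If $y$ is a constant, the atom targets the location of $y$. Otherwise, by connectivity, $y$ occurs as a field in the points-to atom of that rule, and the atom targets the location stored in the first such field of $\ell$. Consider the following condition.

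- **(P1)** Every predicate atom, of $\psi_j$ or of the rule of a cell, has exactly one target, which is a cell whose rule defines that predicate. Every cell is the target of exactly one atom.

Given a consistent filling, we also form a conjunction $C$ of pure constraints. Its unknowns are the variables of $\psi_j$, a private copy of the variables of the rule of each cell, and some auxiliary unknowns for each location $\ell$. These are a rational $\rho_\ell$ and, for each $i\le w$, a *port* $[\ell,i]$ of each sort. Constants are replaced by their values.

The root contributes to $C$ the pure atoms of $\psi_j$. The node holding a cell $\ell$, with rule $P(x_1,\dots,x_n)\Leftarrow\pi$, contributes:

- the pure atoms of $\pi$, and equations identifying its points-to atom with $\ell$ and the record at $\ell$;
- the equations $x_i=[\ell,i]$;
- for each atom $P'(z_1,\dots,z_m)$ of $\pi$ with target $\ell'$, the constraints $z_i=[\ell',i]$ and $\rho_\ell<\rho_{\ell'}$;
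- for each mark $P'(z_1,\dots,z_m)$ of $\ell$, the equations $z_i=[\ell,i]$.

The second condition is the following.

- **(P2)** $C$ is satisfiable.

**Lemma 10.** *The parses of $M(\tau,u)$ are in bijection with the labellings that satisfy (P1) and (P2).*

*Proof.* By progress, the non-root nodes of a parse correspond to the cells. A parse thus gives a labelling, in which the child of each predicate atom is its target. Hence (P1) holds, and the labelling determines the parse. A generating valuation solves $C$, with the ports set to the parameter values and $\rho_\ell$ to the distance of $\ell$ from the root.

Conversely, (P1) gives each cell one parent, and the constraints on $\rho$ exclude cycles. So the targets define an unfolding tree of $\psi_j$ that contains each cell once. The port equations enforce parameter passing, so a solution of $C$ gives a valuation generating $M(\tau,u)$. ∎

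**Lemma 11.** *There is an order automaton $\mathcal A$ over $\Sigma'$ that, on frames with consistent fillings, accepts exactly the labellings that are parses. It has components of dimension $O(w^2)$ and can be built in time $|\mathfrak P|^{\mathrm{poly}(w)}$.*

*Proof.* To check (P1), the state at $t$ records $j$ and the marks used in the subtree. For each $\ell\in\partial_t$, it also records the predicate defined at $\ell$ and the predicate targeting $\ell$, if these have been seen. All targets determined at $t$ lie in $B_t$. The automaton merges the records of the children with those of $t$ and rejects duplicates. It then checks the locations in $B_t\setminus\partial_t$, which occur nowhere outside the subtree. At the root it checks that all marks have been used.

To check (P2), let $C_t$ be the part of $C$ contributed by the subtree of $t$. Let $I_t$ consist of the variables of $\psi_j$ and the auxiliary unknowns of the locations in $\partial_t$. Then $|I_t|=O(w^2)$. Apart from rationals, $C_t$ shares with the rest of $C$ only unknowns in $I_t$ and locations in $\partial_t$. The automaton maintains a conjunction $S_t$ with the following property:

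> If a conjunction $C'$ shares with $C_t$ and $S_t$ only unknowns in $I_t$, locations in $\partial_t$, and rationals, then $C_t\wedge C'$ is satisfiable if and only if $S_t\wedge C'$ is.

Let $D$ be the conjunction of the contribution of $t$ and the summaries $S_{t'}$ of its children $t'$. Applying the property to each child in turn shows that $D$ can replace $C_t$. If $D$ is unsatisfiable, the automaton rejects. Otherwise it reduces the two sorts separately to obtain $S_t$.

*Locations.* The equations of $D$ partition the unknowns and locations into classes. Since there are infinitely many locations, a conjunction of equations and disequations is satisfiable exactly when no class contains two distinct locations or both sides of a disequation. Keep the unknowns of $I_t$, the locations of $\partial_t$, and the locations equivalent to a kept unknown. Record which kept terms are in the same class, and which of their classes are separated by a disequation.

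Adding $C'$ can only merge classes that contain a kept term, and any location in such a class has been kept. So the discarded classes cannot cause a conflict, and the property holds.

*Data.* Eliminate the unknowns outside $I_t$ one at a time, combining each lower bound with each upper bound. This is exact because $\mathbb Q$ is dense and has no endpoints. Delete the comparisons between rationals, which are all true. For each remaining unknown, keep only its strongest rational lower bound and its strongest rational upper bound, with their strictness. At most $2|I_t|$ rationals remain, and all choices depend only on the order type of the rationals in $D$.

The state stores $S_t$ up to renaming of the locations outside $\partial_t$. This suffices because such locations, coming from a child, differ from those of the other children and from those named at the parent. There are $|\mathfrak P|^{O(w)}2^{O(w^4)}$ components, and each transition is computed in polynomial time from the orbit of its arguments. ∎

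### 4.4 Deciding Entailments

We can now prove the main result.

**Theorem 12.** *There is an algorithm that, given an admissible problem $\mathfrak P$ and $k\ge1$, runs in time $|\mathfrak P|^{\mathrm{poly}(w,k)}$ and either decides the validity of $\mathfrak P$ or correctly reports that $\mathfrak P$ is not $k$-ambiguous.*

*In particular, validity of $k$-ambiguous admissible problems is EXPTIME-complete when $k$ is fixed or given in unary. It is decidable in polynomial time when $w$ and $k$ are bounded.*

*Proof.* The algorithm has two steps.

*Step 1.* Annotate frames with $k+1$ labellings. A product of $\mathcal B$, of $k+1$ copies of $\mathcal A$ and of a finite automaton checks that they are pairwise distinct parses. Test its emptiness by Theorem 7. If it is nonempty, report that $\mathfrak P$ is not $k$-ambiguous.

*Step 2.* Otherwise, $0\le N_{\mathcal A}(\tau,u)\le k$ whenever $\mathcal B$ accepts $(\tau,u)$. Choose a prime $p$ with $k<p\le2k$. By Lemmas 9–11, $\mathfrak P$ is valid if and only if the set $L$ of Theorem 7, with $j=0$, is empty.

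In both steps, $c\le|\mathfrak P|^{\mathrm{poly}(w,k)}$ and $m\le\mathrm{poly}(w,k)$, which gives the running time.

For hardness, let $\psi$ be the empty disjunction. The problem is then admissible and unambiguous, and it is valid exactly when $\phi$ is unsatisfiable. Satisfiability of symbolic heaps with arbitrary inductive rules is EXPTIME-hard [2]. ∎

The data domain may be $\mathbb Z$ or $\mathbb N$ instead of $\mathbb Q$, provided every data variable in an unfolding of $\psi$ is linked by parameter passing to a field or a constant. Indeed, parses then depend only on the order type of the fields and constants, and every finite set of rationals embeds in $\mathbb N$.

Safe problems can be arbitrarily ambiguous. To include them, we count parses only when they differ in the data they accept.

**Definition 13.** The *region* of a labelling of a frame $\tau$ is the set of consistent fillings for which it is a parse. The *overlap* of $\mathfrak P$ is the supremum, over all $\tau$ and $u$, of the number of distinct inclusion-maximal regions of $\tau$ that contain $u$.

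A $k$-ambiguous problem has overlap at most $k$. A problem without data has overlap at most $1$, since each frame has only one filling. So does any problem in which each frame has one labelling that is a parse for all its consistent fillings.

**Theorem 14.** *Validity is decidable for admissible problems of finite overlap. No bound on the overlap needs to be given.*

*Proof.* An order automaton can check that a filling lies in the region of a labelling $\lambda$ and not in that of a labelling $\lambda'$. By Theorem 7, inclusion of regions is therefore a regular property of $(\tau,\lambda,\lambda')$.

Order the labellings of $\tau$ lexicographically along the preorder traversal. Call $\lambda$ *selected* if no labelling has a strictly larger region and no earlier labelling has the same region. This property is MSO-definable, so a finite tree automaton recognizes it. Let $\mathcal A'$ be its product with $\mathcal A$.

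Then $N_{\mathcal A'}(\tau,u)$ is the number of maximal regions that contain $u$. A frame has finitely many regions, so this number is positive exactly when $M(\tau,u)$ has a parse. Run the algorithm of Theorem 12 with $\mathcal A'$, for $k=1,2,\dots$, until it reaches Step 2. This happens at the latest when $k$ is at least the overlap. ∎

## 5 Contents and Balance

Specifications usually index predicates by abstract values, such as a length, a multiset, a sequence [20] or a height. The regularity statement of Theorem 7 lets us handle these.

### 5.1 Sizes, Multisets and Sequences

Let every rule carry a *yield*. This is a word in which each data field of its points-to atoms, and each of its predicate atoms, occurs at most once. The *content* of a node of an unfolding tree is obtained from its yield by replacing each field by its value and each predicate atom by the content of the corresponding child. For example, the yield "left subtree, key, right subtree" lists the keys of a tree in order. Each predicate atom of $\phi$, and of a parsed disjunct $\psi_j$, thus has a content in $\mathbb Q^*$.

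For a content $\alpha$ and ${\bowtie}\in\{<,=,>\}$, let $\#(\alpha,i,\bowtie e)$ be the number of values $v$ with $v\bowtie e$ among the first $\min(i,|\alpha|)$ values of $\alpha$.

**Definition 15.** An *existential constraint* has the form $\exists\bar e\in\mathbb Q\ \exists\bar\imath\in\mathbb N.\ \theta$. Here $\theta$ is a Boolean combination of:

- comparisons among $\bar e$ and the data constants;
- Presburger formulæ in $\bar\imath$, the lengths $|\alpha|$ and the numbers $\#(\alpha,i,\bowtie e)$, where $i$ is in $\bar\imath$ and $e$ is in $\bar e$ or is a constant.

A *universal constraint* is the negation of an existential one.

Both classes are closed under conjunction and disjunction, and both contain all Presburger constraints on lengths. The $i$-th value of $\alpha$ is $e$ exactly when $\#(\alpha,i,=e)$ and $\#(\alpha,i-1,=e)$ differ. Universal constraints therefore express equations between concatenations of contents and their reversals. They also express inclusion and equality of multisets and sets, sortedness, and absence of duplicates.

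We consider entailments of the form

$$\phi\wedge\Theta\ \models\ \bigvee_j(\psi_j\wedge\Xi_j),\tag{2}$$

where $\Theta$ refers to the atoms of $\phi$, and $\Xi_j$ to those of $\phi$ and $\psi_j$. Such an entailment is valid if, whenever a valued unfolding tree of $\phi$ satisfies $\Theta$, the structure it generates has a parse of some $\psi_j$ that satisfies $\Xi_j$.

For instance, in Example 2 one can assert that the two contents are mirror images. Since a left rule may build several structures at once, one can also ask whether a tree and a list built together store the same sequence.

**Theorem 16.** *Validity of (2) is decidable when the underlying problem is admissible and boundedly ambiguous, $\Theta$ is existential, and each $\Xi_j$ is universal.*

*Proof.* By the transfer in Lemma 9, it suffices to search for counterexamples of the form $M(\tau,u)$. Repeating Step 1 of Theorem 12 yields a bound $k$ on their numbers of parses. Fix a prime $p>k$.

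A counterexample has some number $n\le k$ of parses, each of which violates its constraint $\Xi_j$. Fix $n$ and the disjuncts of these parses. Then $\Theta$ and the $n$ negated conclusions combine into one existential constraint. Add its data witnesses to $W$, which does not affect parses, and fix the order type of the data constants. These choices give finitely many cases. In each, the remaining condition is $\exists\bar\imath.\,\theta$, with $\theta$ a Presburger formula.

Annotate frames with $n$ labellings and with the result of comparing each data field to each data constant. An order automaton $\mathcal B'$ checks the conditions of $\mathcal B$, the chosen order type, the comparisons, and that the labellings are distinct parses of the chosen disjuncts. Apply Theorem 7 to $\mathcal B'$ and $\mathcal A$, with residue $n$. Since $p>k$, we obtain the regular set $R$ of annotated frames for which some filling makes the annotation true and admits no further parse.

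The condition $\exists\bar\imath.\,\theta$ depends only on the annotated frame. Two terms name the same location exactly when they are linked by local equivalences and parameter passing, which is MSO-definable. Hence so are the targets and the unfolding tree of each labelling. A field belongs to a content when it and all atoms on the path to it occur in the respective yields. Two such fields are ordered by the yield at their lowest common ancestor. Both relations are again MSO-definable.

For each term $\#(\alpha,i,\bowtie e)$, introduce one set variable for a prefix of $\alpha$ and another for the fields of that prefix annotated $\bowtie e$. Introduce also a set variable for the fields of each content. Each node holds boundedly many fields, so these sets can be encoded in the letters.

By the theorems of Thatcher–Wright and Parikh, the tuples of cardinalities of these sets, over all trees in $R$, form an effectively semilinear set. It remains to ask whether some such tuple and some $\bar\imath$ satisfy $\theta$, with each prefix of length $\min(i,|\alpha|)$. This is a sentence of Presburger arithmetic. ∎

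### 5.2 Balanced Structures

Let each predicate atom in a rule carry a *weight* in $\mathbb N$, and let each rule carry a finite set of *colours*. The atoms of $\phi$ and $\psi$ have weight $0$. The *depth* of a node of an unfolding tree is the sum of the weights on the path from the root. Let $\bar h$ be integer variables, universally quantified over the whole entailment.

**Definition 17.** A *level assertion* states that all nodes of a given colour, below a given atom of $\phi$ or $\psi_j$, have depth $t(\bar h)$, where $t$ is an affine function with integer coefficients.

A *linear assertion* states that a given linear equation with integer coefficients holds for all $e\in\mathbb Q$ and all nodes $x_1,\dots,x_m$ of given colours below given atoms. The equation relates $\bar h$, the depths of the $x_i$, the lengths of contents, and the numbers of occurrences of $e$ in contents.

Linear assertions include level assertions, equations on sizes, and equations between sums of multisets.

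For red-black trees, the atoms in the rules for black nodes have weight $1$, the others have weight $0$, and all leaves must have the same depth. For AVL trees with stored balance factors, the weights are $1$ and $2$. For B-trees they are all $1$. A tree with a hole uses another colour for the position of the hole.

Balanced trees do not form a regular set, and their sizes need not form a semilinear set. So we need a different argument from that of Theorem 16.

**Lemma 18.** *Let $R$ be a regular set of trees in which each letter has an integer cost, a set of tags from $\{1,\dots,m\}$, and a weight in $\mathbb N$ for each child. Let $S\subseteq\mathbb Z^{m+1}$ be Presburger-definable. It is decidable whether there are $(n_1,\dots,n_m,t)\in S$ and a tree in $R$ such that every node with tag $i$ has depth $n_i$ and the total cost differs from $t$.*

*Proof.* Take a regular tree grammar for $R$, with start symbol $q_0$. By inserting unary productions of cost $0$ without tags, assume that all weights are $0$ or $1$.

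Fix $\bar n$. Put $M=1+\max(0,\bar n)$ and $\sigma_d=\{i\mid n_i=d\}$ for $0\le d\le M$, and let $\sigma$ be the word $\sigma_0\cdots\sigma_{M-1}$. The trees that meet the depth requirements are generated from $(q_0,0)$ by a grammar with nonterminals $(q,d)$, for $d\le M$. A production may be used at level $d$ if its tags lie in $\sigma_d$. A child of weight $b$ then has level $\min(d+b,M)$.

*Reference costs.* Let $Y_d$ be the set of $q$ such that $(q,d)$ generates a tree. The set $Y_M$ does not depend on $\bar n$. For $q\in Y_M$, let $v_M(q)$ be the cost of a fixed tree generated by $(q,M)$.

For $d<M$, we have $q\in Y_d$ exactly when $q$ has a finite partial derivation of the following kind. It uses productions allowed by $\sigma_d$, leaves exactly the children of weight $1$ unexpanded, and has all these children in $Y_{d+1}$. Fix one such derivation for each triple $(q,\sigma_d,Y_{d+1})$ that has one. Let $v_d(q)$ be its cost plus the values of $v_{d+1}$ at its unexpanded children. Put $v_d(q)=0$ for $q\notin Y_d$.

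For $q\in Y_d$, the number $v_d(q)$ is the cost of some tree generated by $(q,d)$. The vector $v_d$ is an affine function of $v_{d+1}$, and this function depends only on $(\sigma_d,Y_{d+1})$.

*Defects.* A production at a given level is *useful* if it occurs in a complete derivation. Its *defect* is its cost, plus the values $v$ of its children, minus the value $v$ of its head.

If all useful defects vanish, then by induction every complete tree has cost $v_0(q_0)$. If some useful defect is nonzero, the head of that production generates two trees of different costs. Placing them in the same context gives two complete trees of different costs.

Let $g_0(\sigma)$ be $1$ if $q_0\in Y_0$ and $0$ otherwise. Let $g_1(\sigma)=v_0(q_0)$, and let $g_2(\sigma)$ be the sum of the squares of the useful defects. All complete trees have cost $t$ if and only if

$$g_1(\sigma)-t\,g_0(\sigma)=0\quad\text{and}\quad g_2(\sigma)=0.\tag{3}$$

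*Matrix form.* Each $g_i$ is computed by a finite word automaton with integer weights that reads $\sigma$ from right to left. The automaton computes the sets $Y_d$ deterministically. It guesses the sets $E_d$ of nonterminals at which complete derivations enter level $d$. We have $E_0=\{q_0\}\cap Y_0$, and $(E_d,\sigma_d,Y_{d+1})$ determines both $E_{d+1}$ and the useful productions at level $d$. The useful productions at level $M$ are determined by $E_M$. So the guesses can be checked, and exactly one sequence of guesses succeeds.

Along this run, the monomials of degree at most $2$ in $v_d$, together with the running sum of squared defects, are updated linearly. Hence $g_i(\sigma)$ is obtained by multiplying one matrix for each letter of $\sigma$, between two fixed vectors.

*Testing (3) on $S$.* Split $S$ according to the order type of $(0,\bar n)$. In each part,

$$\sigma=s_0\,\emptyset^{k_1}s_1\cdots\emptyset^{k_l}s_l$$

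for fixed letters $s_i$, and $(\bar k,t)$ ranges over a semilinear set. On each of its linear subsets, $\bar k$ and $t$ are affine functions of free parameters $\bar x\in\mathbb N^r$, with nonnegative coefficients for $\bar k$.

The left-hand sides of (3) are then polynomials in $\bar x$ and in the entries of powers $T^{x_i}$ of fixed matrices $T$. Linear recurrence sequences are effectively closed under sums and products. So in each $x_i$ these expressions satisfy a monic linear recurrence of computable order $D$ that does not depend on the other parameters. They vanish everywhere if and only if they vanish on $\{0,\dots,D-1\}^r$, which can be checked. ∎

**Theorem 19.** *Validity of (2) is decidable when the underlying problem is admissible and unambiguous, $\Theta$ is a conjunction of level assertions and a Presburger formula in $\bar h$, and each $\Xi_j$ is a conjunction of linear assertions.*

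*Proof.* As before, it suffices to consider the models $M(\tau,u)$. A counterexample either has no parse, or its unique parse violates one of finitely many linear assertions. We reduce each case to Lemma 18.

In the first case, let $R$ be the regular set of frames given by Theorem 7 for $p=2$ and $j=0$. Give every letter cost $0$, and take $t=1$.

In the second case, add $e$ to the constants. Annotate frames with a labelling and with the set of fields equal to $e$. By Theorem 7, the annotated frames for which some consistent filling makes the labelling a parse of the relevant disjunct, and this set correct, form a regular set. Annotate them further with a choice of $x_1,\dots,x_m$.

By the definability observations in the proof of Theorem 16, each node of the frame contributes a bounded, MSO-definable integer to the depths, lengths and multiplicities in the equation. Record its total contribution to the equation as its cost. This gives a regular set $R$, on which the equation reads "total cost $=t(\bar h)$" for an affine function $t$.

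In both cases, tag each node with the level assertions of $\Theta$ that apply to it, which preserves regularity. Let $S$ be the set of tuples formed by the required depths and $t$, as $\bar h$ ranges over the solutions of the Presburger formula. A counterexample exists if and only if one of these instances of Lemma 18 is positive. ∎

## 6 Conclusion and Future Work

The shape conditions unified in [6] remain sufficient for decidability in the presence of ordered data, provided the ambiguity of the right-hand side is bounded. Under a given bound the complexity drops to EXPTIME, while linear ambiguity is already undecidable. The same method handles the sizes, contents and balance conditions used to specify standard data structures.

Several questions remain. Bounded ambiguity and finite overlap are semantic hypotheses. Our algorithms for Theorems 14 and 16 never give a wrong answer when they fail, but may not terminate, and we do not know whether these hypotheses are decidable. We have not determined the complexity of Theorems 14, 16 and 19, nor combined balance conditions with equations on sequences. Comparisons between addresses and arithmetic on stored values are not covered. Finally, the subspace $J^*$ of Theorem 7 is an inductive invariant of a valid entailment, and it would be useful to compute it in a goal-directed way.
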